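\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MS}{M\'{a}\v{c}ajov\'{a} and \v{S}koviera}

\title{\textbf{Treelike snarks: a counting proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Abreu, Kaiser, Labbate and Mazzuoccolo showed, with the help of a
  computer, that four perfect matchings never suffice to cover the edges
  of a treelike snark. \MS\ later proved this by hand, for the larger
  class of Halin snarks, using flows with values in a projective space.
  We give a short proof of both results. It consists of a parity
  argument and a count of the doubly covered edges, and it needs neither
  induction nor a classification of boundary patterns.
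\end{abstract}

\section{Introduction}\label{intro}

Graphs in this note are finite and simple. A \emph{snark} is a cyclically
$4$-edge-connected cubic graph of girth at least five that has no
$3$-edge-colouring. The \emph{excessive index} $\chi'_e(G)$ of a graph
$G$, also known as its perfect matching index, is the smallest number of
perfect matchings whose union is $E(G)$.

Berge conjectured that $\chi'_e(G)\le 5$ whenever $G$ is cubic and
bridgeless. The Petersen graph attains this bound, but other snarks with
$\chi'_e\ge5$ are rare. The first one, on $34$ vertices, was found by
computer~\cite{BGHM,Ha}. Esperet and Mazzuoccolo~\cite{EM} gave a
combinatorial proof for this graph and extended it to an infinite family.
Abreu, Kaiser, Labbate and Mazzuoccolo~\cite{AKLM} then built a
\emph{treelike snark} from each cubic Halin graph, and their main theorem
states that all treelike snarks have excessive index at least five. Their
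proof is an induction based on computer-generated lists of the patterns
that a cover can leave on certain $5$-edge-cuts.

The closest earlier work, and the simplest proof we know of, is due to
\MS~\cite{MS1}. They encode a cover by four perfect matchings as a flow
with values in a tetrahedron of $PG(3,2)$, and they sort the pairs of
points of the tetrahedron into seven shapes. They then work out how the
shapes can change across the pieces of the graph, and conclude by
induction. Their proof uses no computer and applies to all \emph{Halin
snarks}, a class that contains the treelike ones.

Our proof is a direct count. A treelike snark contains $n$ Petersen
blocks, and all edges leaving these blocks end in a set of $2n$ vertices.
In a cover by four perfect matchings, the doubly covered edges form a
perfect matching. We show that at least two of them leave each block. They
therefore use up all the $2n$ vertices, and what remains of the graph is a
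tree with no perfect matching.

Two ingredients are borrowed. The first is to obtain a contradiction by
putting back the two vertices deleted from a block. This goes back
to~\cite[Section~3]{EM}, and our Lemma~\ref{block} can also be read off
from \cite[Theorems~5.1 and~5.4]{MS1}. The second is to count doubly
covered (`heavy') edges. \MS~\cite[Section~4]{MS2} do this for a different
family of snarks, whose larger blocks are designed so that two heavy edges
always leave them. A Petersen block on its own lacks this property. The new
step is Lemma~\ref{nonempty}, which shows that the tree rules out the
exceptional case, so that the count applies to treelike snarks too.

The note is arranged as follows. Section~\ref{prelim} collects some
standard facts, and Section~\ref{tls} describes treelike snarks. The two
lemmas on blocks are in Section~\ref{traces}, and the theorem is proved in
Section~\ref{ei}. In Section~\ref{halin} we extend the proof to Halin
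snarks. No result of the papers cited above is used in the proofs.

\section{Preliminaries}\label{prelim}

Let $G$ be a cubic graph and let $\Omega=\{1,2,3,4\}$. A \emph{$4$-cover}
of $G$ is a sequence $M_1,\dots,M_4$ of perfect matchings, not necessarily
distinct, whose union is $E(G)$. Thus $\chi'_e(G)\ge5$ means that $G$ has
no $4$-cover. Given a $4$-cover, the \emph{label} of an edge $e$ is
\[
  \lambda(e)=\{i\in\Omega : e\in M_i\}.
\]
An assignment of labels comes from a $4$-cover if and only if, at every
vertex, the three labels partition $\Omega$ into non-empty sets. These
sets must have sizes $1$, $1$ and $2$. We call an edge \emph{light} if its
label has size $1$, and \emph{heavy} if its label has size $2$.

\begin{observation}\label{heavy}
The heavy edges of a $4$-cover form a perfect matching.
\end{observation}

We write $+$ for the symmetric difference of subsets of $\Omega$, and
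$\partial U$ for the set of edges with exactly one end in
$U\subseteq V(G)$. The next two lemmas are well known.

\begin{lemma}[Parity Lemma]\label{parity}
For any $4$-cover of a cubic graph and any vertex set $U$, the sum
$\sum_{e\in\partial U}\lambda(e)$ equals $\emptyset$ if $|\partial U|$ is
even, and equals $\Omega$ if $|\partial U|$ is odd.
\end{lemma}

\begin{proof}
Counting edge ends in $U$ gives
$|M_i\cap\partial U|\equiv|U|\equiv|\partial U|\pmod 2$ for each $i$.
\end{proof}

\begin{lemma}\label{petersen}
The Petersen graph has no $4$-cover.
\end{lemma}

\begin{proof}
The Petersen graph is not $3$-edge-colourable, so any two of its perfect
matchings share an edge. In a $4$-cover, each of the six $2$-element
subsets of $\Omega$ would therefore occur as a label. But there would be
only five heavy edges, by Observation~\ref{heavy}.
\end{proof}

\section{Treelike snarks}\label{tls}

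A \emph{cubic Halin graph} is a plane cubic graph $T\cup C$, where $T$ is
a tree with all degrees $1$ or $3$, and $C$ is a circuit whose vertices
are the leaves of $T$. The tree lies on one side of $C$. If $T$ has $n$
leaves, then $n\ge3$, the circuit $C$ has $n$ edges, and $T$ has $n-2$
vertices of degree $3$. No two leaves are adjacent in $T$.

The \emph{treelike snark} $G(T,C)$ is built from $T$ in two steps (see
Figure~\ref{fig}).
\begin{itemize}
\item For each leaf $\ell$ of $T$, add two new vertices $\ell^1,\ell^2$
  and join them to $\ell$.
\item For each edge $f=\ell m$ of $C$, take a new copy of the Petersen
  graph and delete two adjacent vertices $x,y$. Call the remainder the
  \emph{block} $B_f$. Join the two former neighbours of $y$ in $B_f$ to
  $\ell^1$ and $\ell^2$, one to each. In the same way, join the two former
  neighbours of $x$ to $m^1$ and $m^2$.
\end{itemize}
The two pairs of edges added in the second step are the \emph{connectors}
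of $B_f$, and their edges are \emph{connector edges}. The edges of $C$
themselves do not belong to $G(T,C)$.

This is the construction of~\cite{AKLM} with the vertices grouped
differently. The Petersen fragment of that paper consists of $B_f$ and the
path $\ell^1\ell\,\ell^2$: the leaf $\ell$ plays the role of $y$, and
$\ell^1,\ell^2$ are the two subdividing vertices. Our proof does not
depend on which edge of a connector goes to which of the two vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
  \draw (-5.3,0.4)--(5.3,0.4);
  \draw (-5.3,-0.4)--(5.3,-0.4);
  \foreach \x in {-4.2,0,4.2}
    \draw[fill=gray!20,rounded corners]
      (\x-0.7,-0.7) rectangle (\x+0.7,0.7);
  \node at (0,0) {$B_f$};
  \node[v,label=above:$\ell^1$] (l1) at (-2.5,0.4) {};
  \node[v,label=above:$\ell^2$] (l2) at (-1.7,-0.4) {};
  \node[v,label=left:$\ell$] (l) at (-2.5,-1.2) {};
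  \node[v,label=above:$m^1$] (m1) at (2.5,0.4) {};
  \node[v,label=above:$m^2$] (m2) at (1.7,-0.4) {};
  \node[v,label=right:$m$] (m) at (2.5,-1.2) {};
  \draw (l1)--(l)--(l2);
  \draw (m1)--(m)--(m2);
  \draw (l)--(-2.5,-1.9);
  \draw (m)--(2.5,-1.9);
  \draw[dashed] (-2.5,-1.9) .. controls (-2.5,-2.6) and (2.5,-2.6)
    .. (2.5,-1.9);
  \node at (0,-2.0) {path in $T$};
\end{tikzpicture}
\caption{A treelike snark near the block of the edge $f=\ell m$.}
\label{fig}
\end{figure}

The plane embedding is needed only for the following lemma.

\begin{lemma}\label{cut}
Let $f$ be an edge of $C$, and let $e$ be an edge of the path in $T$
between the ends of $f$. Then there are an edge $g\neq f$ of $C$ and a
vertex set $U$ of $G(T,C)$ such that $\partial U$ consists of $e$, one
connector of $B_f$ and one connector of $B_g$.
\end{lemma}

\begin{proof}
Let $T'$ be a component of $T-e$. The leaves of $T$ in $T'$ are
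consecutive on $C$, since otherwise a path in $T'$ would cross a path in
the other component. Hence exactly two edges of $C$ have just one end in
$T'$. One is $f$; call the other $g$. Let $U$ consist of $V(T')$, the
vertices $\ell^1,\ell^2$ for all leaves $\ell$ of $T$ in $T'$, and the
vertices of all blocks $B_h$ such that both ends of $h$ lie in $T'$.
\end{proof}

\section{Traces}\label{traces}

Throughout this section, suppose that $G(T,C)$ has a $4$-cover. Let $f$ be
an edge of $C$, and let $\{a,b\}$ and $\{c,d\}$ be the connectors of
$B_f$. By Lemma~\ref{parity}, applied to $V(B_f)$, we can define the
\emph{trace} of $f$ as
\[
  \sigma(f)=\lambda(a)+\lambda(b)=\lambda(c)+\lambda(d).
\]

\begin{lemma}\label{block}
For every edge $f$ of $C$:
\begin{enumerate}[(i)]
\item $|\sigma(f)|\ne3$;
\item if $\sigma(f)\neq\emptyset$, then at least two of the four connector
  edges of $B_f$ are heavy.
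\end{enumerate}
\end{lemma}

\begin{proof}
We first note that the following cannot happen:
\begin{equation}\label{bad}
  \lambda(a)\cap\lambda(b)=\lambda(c)\cap\lambda(d)=\emptyset
  \quad\text{and}\quad \sigma(f)\neq\Omega .
\end{equation}
Indeed, put the vertices $x,y$ back, as the new ends of the two
connectors, and give the edge $xy$ the label $\Omega\setminus\sigma(f)$.
If \eqref{bad} holds, the labels at $x$ and those at $y$ partition
$\Omega$ into non-empty sets. We obtain a $4$-cover of the Petersen graph,
contrary to Lemma~\ref{petersen}.

(i) The sum of two intersecting labels has at most two elements. So
$|\sigma(f)|=3$ would imply \eqref{bad}.

(ii) Suppose that at most one of $a,b,c,d$ is heavy. The four labels sum
to $\emptyset$, so their total size is even, and all four edges are light.
As $\sigma(f)\ne\emptyset$, each connector carries two distinct
singletons, and again \eqref{bad} holds.
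\end{proof}

\begin{lemma}\label{nonempty}
No edge of $C$ has empty trace.
\end{lemma}

\begin{proof}
Let $f$ be an edge of $C$. The path in $T$ between the ends of $f$ has at
least two edges, so it contains a light edge $e$ by
Observation~\ref{heavy}. Applying Lemma~\ref{parity} to the five edges
given by Lemma~\ref{cut}, we get
\[
  \lambda(e)+\sigma(f)+\sigma(g)=\Omega .
\]
If $\sigma(f)=\emptyset$, then $\sigma(g)=\Omega\setminus\lambda(e)$ has
three elements, which Lemma~\ref{block}(i) forbids.
\end{proof}

\section{Excessive index}\label{ei}

\begin{theorem}[\cite{AKLM}]\label{main}
Every treelike snark $G$ satisfies $\chi'_e(G)\ge5$.
\end{theorem}

\begin{proof}
Suppose that $G=G(T,C)$ has a $4$-cover, and let $n$ be the number of
leaves of $T$. By Lemmas~\ref{nonempty} and~\ref{block}(ii), each of the
$n$ blocks has at least two heavy connector edges. This gives at least
$2n$ heavy connector edges, each ending at one of the $2n$ vertices
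$\ell^i$. Since the heavy edges form a perfect matching, they match every
vertex $\ell^i$ into a block. Hence they match every leaf of $T$ to its
neighbour in $T$. This is impossible, because $T$ has $n$ leaves and only
$n-2$ other vertices.
\end{proof}

\section{Halin snarks}\label{halin}

The \emph{Halin snarks} of~\cite{MS1} are obtained by allowing more
freedom in both steps of the construction.
\begin{itemize}
\item A block $B_f$ may be obtained from any bridgeless cubic graph with
  no $4$-cover, by deleting two adjacent vertices $x,y$.
\item The path $\ell^1\ell\,\ell^2$ may be replaced by any graph $R_\ell$
  obtained from a bipartite cubic graph by deleting the vertices of a path
  $uwv$. The edge $t_\ell$ of $T$ at $\ell$ is attached to the former
  neighbour of $w$ in $R_\ell$. One of the two connectors at $\ell$ is
  attached to the two former neighbours of $u$, and the other to those of
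  $v$.
\end{itemize}
Treelike snarks arise when the graphs used are always the Petersen graph
and $K_{3,3}$.

\begin{theorem}[\cite{MS1}]\label{mainhalin}
Every Halin snark $G$ satisfies $\chi'_e(G)\ge5$.
\end{theorem}

\begin{proof}
Suppose that $G$ has a $4$-cover. Lemma~\ref{cut} remains valid, with
$V(R_\ell)$ in place of $\{\ell,\ell^1,\ell^2\}$. So do
Lemmas~\ref{block} and~\ref{nonempty}, since they use nothing about the
Petersen graph except that it has no $4$-cover. Thus there are again at
least $2n$ heavy connector edges, where $n$ is the number of leaves of
$T$.

In $R_\ell$, the colour class that used to contain $w$ has one vertex more
than the other class. The four connector edges at $R_\ell$ end in the
larger class, and $t_\ell$ ends in the smaller one. By
Observation~\ref{heavy}, exactly one of these four edges is heavy if
$t_\ell$ is light, and exactly two are heavy if $t_\ell$ is heavy. A total
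of at least $2n$ therefore forces all $n$ edges $t_\ell$ to be heavy. Each
of them is incident with one of the $n-2$ vertices of degree $3$ in $T$,
so two of them are adjacent, a contradiction.
\end{proof}

\end{document}
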